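# The exact detection boundary for change-points in mixing time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, with the exact constant, the smallest change in the parameter of a strongly mixing time series that can be detected when the time of the change is unknown. For a change of size $\Delta$ at time $k$, the boundary is $\frac{k(n-k)}{n}\Delta^\top I(\theta)\Delta=2\log\log n$. Here $I(\theta)$ is the largest efficacy of a two-sample U-statistic computed from windows of observations. Below the boundary every test fails, even if the model is known. Above it, one test based on weighted two-sample U-statistics succeeds in all models at once. The lower bound holds at almost every parameter in general models, and at every parameter in location models. It requires no moments, no Markov property and no formula for the likelihood.

## 1. Introduction

In this paper, we identify the weakest change in a time series that can be detected when its time is unknown, and we show that weighted two-sample U-statistics suffice to detect it. The results apply to changes in location, scale, dependence or any other parameter of a strongly mixing model.

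The limit theory of weighted change-point statistics goes back to Darling and Erdős [4]. Yao and Davis [20] treat the Gaussian likelihood ratio, Csörgő and Horváth [3] treat U-statistics of independent data, and Davis, Huang and Yao [5] treat autoregressions. Our starting point is the work of Dehling, Vuk and Wendler [6]. In their model
$$X_i=\mu_i+\xi_i,\qquad 1\le i\le n,\tag{1}$$
the noise is stationary and strongly mixing, and the signal is either constant or jumps by $\Delta$ after an unknown time $k$. They obtain a Gumbel limit for
$$\max_{1\le k<n}\frac1{\sqrt{k(n-k)n}}\Big|\sum_{i=1}^k\sum_{j=k+1}^nh(X_i,X_j)\Big|.\tag{2}$$
They also prove consistency when $k(n-k)/n$ times the squared jump, as measured by the kernel $h$, is of larger order than $\log\log n$. In their simulations the preferable kernel depends on the noise, and the weights gain power near the ends of the sample at the expense of the center. This raises three questions. Which kernel is best? Can a test of a different kind do better? Must one choose between the ends and the center?

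For independent standard Gaussian noise, the answers are known. Gao, Han and Zhang [9] show that $\frac{k(n-k)}n\Delta^2$ has to be of order $\log\log n$. Verzelen, Fromont, Lerasle and Reynaud-Bouret [18] find the constant $2$, and they use a threshold depending on $k$ to retain power in the center. Liu, Gao and Samworth [14] study Gaussian vectors, and Fromont, Grela and Le Guével [8] obtain rates for Poisson processes. Enikeeva, Munk, Pohlmann and Werner [7] find sharp constants for detecting a bump in stationary Gaussian noise. All these lower bounds are computed from an explicit likelihood.

Here we answer the three questions for general mixing models. The detection boundary is
$$\frac{k(n-k)}n\,\Delta^\top I(\theta)\Delta=2\log\log n,$$
where $I(\theta)$ is the supremum of the efficacies of kernels applied to windows of consecutive observations. No test improves on the constant that statistics of the form (2) can reach. Moreover, a single test reaches it without knowing the model or which parameter changes.

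The main difficulty is the lower bound. It depends on the likelihood ratio on events whose null probability is almost as small as $1/\log n$. Local asymptotic normality gives no information at this scale, and our assumptions contain no rate for approximating the score. We show that the Gaussian power bound can nevertheless fail for only a few of the possible orders of magnitude of $k$.

Section 2 contains the assumptions and theorems. Section 3 gives examples, including two which show that the qualifications in the lower bounds are needed. The proofs follow in Section 4, with auxiliary results in the appendix.

## 2. Main theoretical results

Observations take values in $\mathcal X=[0,1]^p$. Real coordinates are brought into this range by the map $x\mapsto1/(1+e^{-x})$, which loses no information. We write $P^m$ for the law of $(X_1,\dots,X_m)$ under $P$, and $\|P-Q\|=\sup_A|P(A)-Q(A)|$.

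**Definition 2.1.** The mixing coefficient $\alpha(q)$ of a stationary process $(X_i)_{i\in\mathbb Z}$ is the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(X_i:i\le0)$ and $B\in\sigma(X_i:i\ge q)$.

Our mixing assumption is
$$\alpha(q)\le C_\alpha q^{-a}\quad\text{for all }q\ge1\text{ and some }a>1.\tag{3}$$
Without loss of generality, $a<2$.

**Definition 2.2.** Let $\Theta\subset\mathbb R^d$ be open. A family $(P_t)_{t\in\Theta}$ of stationary laws is a *regular model* if (3) holds with common constants and, for some $\Lambda>0$,
$$\|P_s^m-P_t^m\|\le\Lambda\sqrt m\,|s-t|\quad\text{for all }m\ge1,\ s,t\in\Theta.\tag{4}$$

By Pinsker's inequality, (4) holds if the Kullback–Leibler divergence of $m$ observations is $O(m|s-t|^2)$. Regularity is preserved if only a function of each observation is recorded.

A *window function of length $m$* is a continuous $f:\mathcal X^m\to\mathbb R$. We also regard it as a function of any greater length, so window functions form a vector space. Put $f_i=f(X_i,\dots,X_{i+m-1})$ and
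$$\langle f,g\rangle_t=\sum_{i\in\mathbb Z}\operatorname{Cov}_t(f_i,g_1),\qquad\sigma_t^2(f)=\langle f,f\rangle_t .$$
This form is symmetric and positive semidefinite, and $\sigma_t^2(f)$ is the long-run variance.

**Definition 2.3.** Let $\Theta'$ be the set of points at which $t\mapsto E_tf$ is differentiable for every window function. For $t\in\Theta'$, the *information* $I(t)$ is given by
$$v^\top I(t)v=\sup_f\big\{2v^\top\nabla E_tf-\sigma_t^2(f)\big\}=\sup_f\frac{(v^\top\nabla E_tf)^2}{\sigma_t^2(f)},\tag{5}$$
where $0/0=0$. The *energy* of a change of size $\Delta$ at time $k$, relative to $\theta\in\Theta'$, is
$$\mathcal E_n(k,\Delta)=\frac{k(n-k)}n\,\Delta^\top I(\theta)\Delta .$$

By Lemma A.3, $\Theta'$ has full measure and (5) defines a bounded matrix function. The last ratio in (5) is the efficacy of the two-sample U-statistic with kernel $h(x,y)=f(y)-f(x)$. For independent data and a location parameter, (5) reduces to Huber's formula for the Fisher information [11]. The ratio for a fixed additive statistic of dependent data is used, for example, in [2].

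We also have to say how the two regimes are joined.

**Definition 2.4.** A *junction* at $\theta$ is a family of Markov kernels $K_{t,k}$ from $\mathcal X^k$ to $\mathcal X^{\mathbb N}$. Under $Q_{t,k}$, the vector $(X_1,\dots,X_k)$ has law $P_t^k$ and the later observations have conditional law $K_{t,k}$. We require $Q_{\theta,k}=P_\theta$. The junction is *local* if, for each $\varepsilon>0$, there are an integer $m$ and a Markov kernel $H$ such that
$$\int\big\|K_{t,k}(x,\cdot)-H((x_{k-m+1},\dots,x_k),\cdot)\big\|\,P_t^k(dx)\le\varepsilon\tag{6}$$
for all $k\ge m$ and all $t$ in some neighborhood of $\theta$.

Thus $Q_{t,k}$ describes a change from $t$ to $\theta$. Locality means that, given the recent past, the remote past has little influence on the observations after the change. No rate is required. The following lower bound is our principal result.

**Theorem 1.** *Consider a regular model and a unit vector $v$. For Lebesgue almost every $\theta$ with $v^\top I(\theta)v>0$, the following holds for every local junction at $\theta$ and every $0<c<2$. Define $\delta_{n,k}>0$ by $\mathcal E_n(k,\delta_{n,k}v)=c\log\log n$. Then every sequence of tests $\varphi_n=\varphi_n(X_1,\dots,X_n)$ satisfies*
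$$\limsup_{n\to\infty}\Big(\min_{n^{1/5}\le k\le n^{3/4}}\int\varphi_n\,dQ_{\theta+\delta_{n,k}v,\,k}-E_\theta\varphi_n\Big)\le0 .$$

The proof considers $M$ widely separated values of $k$, with $\log M\sim\log\log n$. Suppose that, for one of them, a test with rejection probability $y$ gains power faster than is possible in a Gaussian shift experiment. We add a multiple of this test to the best window function built from the smaller values of $k$. This raises the first functional in (5) by an amount of order $y$. The functional is bounded, so this can happen only $O(1/y)$ times. We need $y\ge M^{-\beta}$ with $\beta<1$, and therefore most values of $k$ obey the Gaussian bound.

Increment arguments of this type are familiar from Szemerédi's regularity lemma [17]. Our last step is the truncated second moment method; see Ingster and Suslina [12]. For independent data, regularity at almost every parameter goes back to Le Cam [13].

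We now define the test. Let $g_1,g_2,\dots$ list all window functions that are polynomials with rational coefficients and values in $[0,1]$. We allow repetitions and arrange that $g_\nu$ has length $\nu$. Given $\nu$, put $N=n-\nu+1$, $Y_i=g_\nu(X_i,\dots,X_{i+\nu-1})$ and
$$U_\nu(k)=\frac1{\sqrt{k(N-k)N}}\Big|\sum_{i=1}^k\sum_{j=k+1}^N(Y_j-Y_i)\Big|.$$
We estimate the long-run variance from differences of block sums, as in Wu and Zhao [19]. With $w=[n^{1/4}]$, $B=[N/(2w)]$ and $A_l=\sum_{(l-1)w<i\le lw}Y_i$, let
$$\hat\sigma_\nu^2=\frac1B\sum_{l=1}^B\frac{(A_{2l}-A_{2l-1})^2}{2w}.$$
The threshold depends on $k$ in the manner of [18], through
$$\ell_n(k)=\log\big(1+\log\min(k',n/k')\big),\qquad k'=\min(k,n-k).$$
Choose $\gamma_n\to\infty$ with $\gamma_n\le\log n$, as slowly growing as desired, and put $r=[\log\gamma_n]$. The test $\varphi_n^*$ rejects if
$$U_\nu(k)>\sqrt{2(\hat\sigma_\nu^2+1/r)\,\ell_N(k)}+\gamma_n\quad\text{for some }\nu\le r,\ 1\le k<N.\tag{7}$$

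**Theorem 2.** *(a) Under every stationary law satisfying (3), $E\varphi_n^*\to0$.*

*(b) Consider a regular model and a point $\theta\in\Theta'$ with $I(\theta)$ positive definite. Let $k=k_n$ and $\Delta_n\to0$. Suppose that the laws of $(X_1,\dots,X_k)$ and $(X_{k+1},\dots,X_n)$ are within $o(1)$ in total variation of $P^k_{\theta+\Delta_n}$ and $P_\theta^{n-k}$, or that this holds with the two parameters exchanged. If*
$$\mathcal E_n(k,\Delta_n)/\gamma_n^2\to\infty\quad\text{and}\quad\mathcal E_n(k,\Delta_n)\ge c\,\ell_n(k)\ \text{ for some }c>2,$$
*then $E\varphi_n^*\to1$.*

To combine the two theorems, define the minimax risk
$$\mathcal R_n(c)=\inf_{\varphi_n}\Big\{E_\theta\varphi_n+\sup\int(1-\varphi_n)\,dQ_{\theta+\Delta,k}\Big\}.$$
The supremum is over all $1\le k<n$ and $|\Delta|\le1/\log n$ with $\mathcal E_n(k,\Delta)\ge c\log\log n$.

**Corollary 2.5.** *In a regular model, for almost every $\theta$ with $I(\theta)$ positive definite and every local junction at $\theta$,*
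$$\lim_{n\to\infty}\mathcal R_n(c)=\begin{cases}1,&0<c<2,\\0,&c>2.\end{cases}$$
*For $c>2$, the risk of $\varphi_n^*$ with $\gamma_n=\log\log\log n$ tends to zero in all these models.*

*Proof.* The case $c<2$ follows from Theorem 1. For $c>2$, take any sequence of admissible pairs $(k,\Delta)$. Then $k\to\infty$. Apply (6) with $t=\theta+\Delta$ and with $t=\theta$. It shows that the law of the observations after time $k$ is eventually within $2\varepsilon+\|P^m_{\theta+\Delta}-P_\theta^m\|$ of $P_\theta$. Since $\ell_n(k)\le\log\log n$ for large $n$, Theorem 2 applies. ∎

In the location model (1) there are no exceptional parameters, and we can treat any range of change times. For real-valued stationary noise, let
$$I=\sup_f\frac{\big(\sum_{j}E\,\partial_jf(\xi_1,\dots,\xi_m)\big)^2}{\sigma^2(f)}\in(0,\infty].\tag{8}$$
The supremum is over all $m$ and all bounded $C^1$ functions on $\mathbb R^m$ with bounded gradient, and $\sigma^2(f)$ is computed from the noise.

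**Theorem 3.** *Consider model (1) with noise satisfying (3).*

*(a) Suppose that $I<\infty$ and that the joint law of $(\xi_i)_{i\le0}$ and $(\xi_i)_{i\ge1}$ is absolutely continuous with respect to the product of their laws. Let $1\le k_n^-<k_n^+\le n/2$ with $k_n^+/k_n^-\to\infty$, and let $0<c<2$. Consider the signals $\mu_i=\delta\,1_{\{i\le k\}}$ with $\delta>0$,*
$$k_n^-\le k\le k_n^+,\qquad\frac{k(n-k)}n\,\delta^2I=c\log\log(k_n^+/k_n^-).$$
*For every sequence of tests, the smallest power against these signals is at most the rejection probability under the zero signal plus $o(1)$.*

*(b) Suppose that the signal is bounded uniformly in $n$ and has one jump $\Delta_n$, at time $k=k_n$. Put $e_n=\frac{k(n-k)}n\Delta_n^2$. If $e_n/\gamma_n^2\to\infty$ and $e_n\ge c'\ell_n(k)$ for some $c'>2/I$, then $E\varphi_n^*\to1$.*

**Remark 1.** The two parts match for the ranges $[1,k_n^+]$ and $[k_n^-,n/2]$, provided $\gamma_n^2=o(\log\log(k_n^+/k_n^-))$. In the center of the sample $\ell_n(k)$ is bounded. Also, since the size of $\varphi_n^*$ tends to zero, one may reject whenever either $\varphi_n^*$ or a given unweighted test rejects, without changing the asymptotic level. Hence optimal sensitivity near the ends costs no asymptotic power in the center. These are statements about the limit for each fixed model; we make no claim about small samples.

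## 3. Examples

**Markov chains.** Suppose that the process is Markov of order $m_0\ge0$. Switching the transition law at time $k$ gives a local junction, with zero on the left of (6).

Suppose further that the models for finitely many observations are differentiable in quadratic mean at $\theta$. Let their scores consist of a function of the first $m_0$ observations plus a sum of martingale differences $\psi(X_{i-m_0},\dots,X_i)$. Then $I(\theta)=E_\theta\psi\psi^\top$, the usual Fisher information. Indeed, the Cramér–Rao inequality for $\sum_if_i$ gives "$\le$". Conversely, a bounded martingale difference $g(X_{i-m_0},\dots,X_i)$ has $\nabla E_\theta g=E_\theta g\psi$ and $\sigma_\theta^2(g)=E_\theta g^2$, and such functions approximate $v^\top\psi$ in $L^2$. The derivative and the long-run variance are continuous under bounded almost sure convergence, so we may pass to continuous functions.

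The simulations in [6] include AR(1) noise with coefficient $\phi$ and $t(3)$ innovations. This noise is geometrically mixing [15] and has a transition density, so Theorem 3 applies, with $I=\frac23(1-\phi)^2$. The boundary is
$$\frac{k(n-k)}n\Delta^2=\frac{3\log\log n}{(1-\phi)^2}.$$
The efficacy of the CUSUM kernel is $(1-\phi)^2/3$, exactly half of $I$.

**Partially observed processes.** Consider a hidden Markov model with finitely many states and transition probabilities bounded below. If the model for the pairs of states and observations is regular, so is the observed model. Switching the parameter gives a local junction, because the filter forgets its initial condition uniformly in $t$; see [1, Section 4.3].

The absolute continuity in Theorem 3 holds for Markov chains with transition densities, and it passes to coordinatewise functions. It therefore covers stochastic volatility noise $\xi_i=V_i\epsilon_i$, where $V$ is such a chain and the $\epsilon_i$ are i.i.d. and independent of $V$.

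**Exceptional parameters occur.** Take i.i.d. pairs with independent components $N(t,1)$ and Bernoulli$(t^2)$, where $|t|<1/2$. The model is regular and $I(0)=1$. At $\theta=0$, however, looking for a nonzero second component detects every change with $kt^2\to\infty$. Thus "almost every" cannot be removed from Theorem 1.

**A condition at the junction is needed.** Let $\xi_i=\epsilon_i+2\epsilon_{i-1}+\epsilon_{i-2}$ with i.i.d. standard normal $\epsilon_i$. Shifting the $\epsilon_i$ by $t/4$ shifts the noise by $t$, so (4) holds and $I<\infty$. Put $m=2[n^{2/3}]$ and
$$T_k=\sum_i(-1)^i\big(1-|i-k|/m\big)^+X_i,\qquad m\le k\le n/2 .$$
Then $T_k$ is normal with variance $6/m^2$. Its mean is zero for a constant signal and $\pm\Delta/2$ for a jump at $k$. Hence $\max_k|T_k|$ detects all jumps in this range with $|\Delta|\ge n^{-3/5}$, including some whose energy tends to zero. So Theorem 3(a) fails without its absolute continuity assumption.

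## 4. Proofs

The letter $C$ denotes constants that depend only on those in (3) and (4).

### 4.1. Proof of Theorem 1

For $t\in\Theta'$, write $D_tf=v^\top\nabla E_tf$ and $I_t=v^\top I(t)v$. By Lemma A.3, $I_t\le C$. Let $M$ be a large integer, and choose integers $k_1<\dots<k_M$ with
$$R=M^{20},\qquad k_1\ge R^{2M},\qquad k_j=R^{j-1}k_1.\tag{9}$$
In particular, $k_M\le k_1^{3/2}$. Let $\mathcal T_j$ be the set of window functions of length $k_j$ with values in $[0,1]$. For $1\le j\le M+1$, put
$$\mathcal C_j=\Big\{\sum_{i<j}k_i^{-1/2}F^{(i)}:\ F^{(i)}\in\mathcal T_i\Big\},$$
so that $\mathcal C_1=\{0\}$. Finally, let $u(y)=\sqrt{2\log(4/y)}$, which exceeds $1$ for $0<y\le2$.

We first show that sums of an element of $\mathcal C_j$ over $k_j$ observations have Gaussian tails, down to probability $1/M$.

**Lemma 4.1.** *Let $t\in\Theta'$, $j\le M$, and $s\in\mathcal C_j$ with $\sigma_t^2(s)\le I_t$. If $F\in\mathcal T_j$, $1/M\le y\le2$ and $E_tF\le y$, then*
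$$\langle s,F\rangle_t\le\sqrt{k_j}\;y\,\big(\sqrt{I_t}\,u(y)+C\big).$$

*Proof.* We may assume $j\ge2$. All expectations are under $P_t$. Put $k=k_j$ and $m=k/R$. The function $s$ has length $m$ and satisfies $0\le s\le2k_1^{-1/2}$. Write $\bar s_i=s_i-Es$. Lemma A.1(c), applied to each summand of $s$, gives
$$\Big\|\sum_{i=1}^N\bar s_i\Big\|_4\le CM\sqrt N,\qquad N\le k.\tag{10}$$
In $\langle s,F\rangle_t=\sum_i\operatorname{Cov}(s_i,F_1)$, the indices $i>k$ and $i\le1-m$ contribute at most $C$, by mixing. The indices $1-m<i\le0$ contribute at most $CM\sqrt m$, by (10). Hence
$$k^{-1/2}\langle s,F\rangle_t\le E(F_1W)+C/M,\qquad W=k^{-1/2}\sum_{i=1}^k\bar s_i.\tag{11}$$

Put $b=M^{12}m$, so that $k=M^8b$. Let $Y_l$ be the sum of the $\bar s_i$ over the first $b-2m$ indices of $((l-1)b,lb]$, and let $Z_l$ be the sum over the remaining $2m$. Mixing and the bound on $s$ give
$$\sum_{l'\ne l}|\operatorname{Cov}(Y_l,Y_{l'})|+\sum_{l'\ne l}|\operatorname{Cov}(Z_l,Z_{l'})|\le Cb/k_1 .$$
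Apply the triangle inequality in $L^2$ to $\sum_{l\le L}Y_l=\sum_{l\le L}(Y_l+Z_l)-\sum_{l\le L}Z_l$. Dividing by $\sqrt{Lb}$ and letting $L\to\infty$, we obtain
$$\frac{EY_1^2}b\le\frac C{k_1}+\Big(\sigma_t(s)+\sqrt{CM^2m/b+C/k_1}\Big)^2\le I_t+\frac CM .$$

We now modify $W=k^{-1/2}\sum_{l\le M^8}(Y_l+Z_l)$ in three steps.

1. Remove the $Z_l$. By (10), the error in $L^1$ is at most $CM^9R^{-1/2}=C/M$.
2. Replace $V_l=Y_l/\sqrt k$ by the centered version of $V_l1_{\{|V_l|\le1/M\}}$. Since $EV_l^4\le CM^{-12}$, the total error is at most $2M^8M^3EV_1^4\le C/M$.
3. Replace these variables by independent copies, using Lemma A.2. The error is at most $CM^7\alpha(m)\le C/M$.

The result is a variable $W^*$ with $E|W-W^*|\le C/M$. It is a sum of independent centered variables bounded by $2/M$, and its variance is at most $I_t+C/M$.

Put $u=u(y)$, $x=\sqrt{I_t}\,u+1$ and $\lambda=u^2/x$. Then $1/C\le\lambda\le u^2\le2\log(4M)$. The inequality $e^z\le1+z+\frac12z^2(1+|z|)$ for $|z|\le1$ gives, for large $M$,
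$$\log Ee^{\lambda W^*}\le\frac{\lambda^2}2\Big(I_t+\frac CM\Big)\Big(1+\frac{2\lambda}M\Big)\le\frac{u^2}2+1 .$$
Consequently
$$E(F_1W^*)\le xy+E(W^*-x)^+\le xy+\lambda^{-1}e^{-\lambda x}Ee^{\lambda W^*}\le xy+Cy .$$
Together with (11) and $1/M\le y$, this proves the lemma. ∎

The next proposition is the central step. It bounds the slope of every power function by a Gaussian term plus an error, and the errors have a bounded sum over all $j$.

**Proposition 4.2.** *There are Borel functions $d_1,\dots,d_M\ge0$ on $\Theta'$ with $\sum_jd_j(t)\le I_t$ such that*
$$D_tF\le\sqrt{k_j}\,\Big\{y\big(\sqrt{I_t}\,u(y)+C\big)+d_j(t)\Big\}\tag{12}$$
*whenever $F\in\mathcal T_j$, $1/M\le y\le2$ and $E_tF\le y$.*

*Proof.* Put $\Phi(f)=2D_tf-\sigma_t^2(f)$ and $J_j=\sup_{s\in\mathcal C_j}\Phi(s)$. By (5),
$$0=J_1\le J_2\le\dots\le J_{M+1}\le I_t .$$
Define $d_j(t)=J_{j+1}-J_j$. On functions of a fixed length, $\Phi$ is continuous in the supremum norm. The suprema may therefore be taken over countable sets, and $d_j$ is Borel.

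Choose $s\in\mathcal C_j$ with $\Phi(s)\ge J_j-1/M$. Replace $s$ by the multiple $\lambda s$, $0\le\lambda\le1$, that maximizes $\Phi$. This multiple still belongs to $\mathcal C_j$. For the new $s$, the derivative of $\Phi(\lambda s)$ at $\lambda=1$ is nonnegative. Thus $D_ts\ge\sigma_t^2(s)$, and so $\sigma_t^2(s)\le\Phi(s)\le I_t$.

With $k=k_j$, the function $s+k^{-1/2}F$ belongs to $\mathcal C_{j+1}$. Therefore
$$\frac2{\sqrt k}\big(D_tF-\langle s,F\rangle_t\big)-\frac{\sigma_t^2(F)}k=\Phi(s+k^{-1/2}F)-\Phi(s)\le d_j(t)+\frac1M .$$
By Lemma A.1(a), $\sigma_t^2(F)/k\le2y+C/k\le Cy$. Now (12) follows from Lemma 4.1. ∎

Extend $d_j$ and $I_t$ by zero outside $\Theta'$, and put
$$\Gamma_j(\theta)=\sqrt{k_j}\int_0^{(\log M)/\sqrt{k_j}}d_j(\theta+zv)\,dz .$$
In the next three lemmas, $M\to\infty$ along a sequence, with the $k_j$ chosen as in (9). We fix $\theta\in\Theta'$ with $I_\theta>0$ and assume the following.

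- **(A)** We have $\theta+zv\in\Theta'$ for almost all small $z>0$, and $\delta^{-1}\int_0^\delta\sqrt{I_{\theta+zv}}\,dz\to\sqrt{I_\theta}$ as $\delta\downarrow0$.
- **(B)** Eventually $\sum_j\Gamma_j(\theta)\le(\log M)^4$.
- **(C)** The numbers $\delta_j>0$ satisfy $k_j\delta_j^2I_\theta=(c+o(1))\log M$ uniformly in $j$, where $0<c<2$.

Fix $\beta\in(c/2,1)$, and put $\rho=M^{-\beta}$ and $G=\{j:\Gamma_j(\theta)\le\rho\}$. By (B), at most $M^\beta(\log M)^4$ indices lie outside $G$, so eventually $|G|\ge M/2$. Let $t_j=\theta+\delta_jv$ and
$$L_j=\min\Big(\frac{dP_{t_j}^{k_j}}{dP_\theta^{k_j}},\frac1\rho\Big),$$
where the derivative is that of the absolutely continuous part. As measures, $L_jP_\theta^{k_j}\le P_{t_j}^{k_j}$.

**Lemma 4.3.** *We have $\min_{j\in G}E_\theta L_j\to1$.*

*Proof.* The number $1-E_\theta L_j$ is the mass of the positive part of $P_{t_j}^{k_j}-\rho^{-1}P_\theta^{k_j}$. Approximating indicators by continuous functions gives
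$$1-E_\theta L_j=\sup_{F\in\mathcal T_j}\big(E_{t_j}F-\rho^{-1}E_\theta F\big).$$
It suffices to show that $E_{t_j}F\to0$ uniformly over $j\in G$ and $F\in\mathcal T_j$ with $E_\theta F\le\rho$.

For such $F$, put $y(z)=E_{\theta+zv}F+\rho$ and $\omega(z)=u(y(z))$. Both functions are Lipschitz, by (4), and $\omega(0)\ge\sqrt{2\beta\log M}$. Since $\omega'=-y'/(y\omega)$, inequality (12) gives, for almost every $z\in[0,\delta_j]$,
$$-\omega'(z)\le\sqrt{k_j}\Big(\sqrt{I_{\theta+zv}}+\frac C{\omega(z)}+\frac{d_j(\theta+zv)}\rho\Big).$$
Fix a large number $U$. Suppose that $\omega$ reaches $U$ on $[0,\delta_j]$, and integrate up to the first such point. By (A), (C) and $\Gamma_j(\theta)\le\rho$,
$$\sqrt{2\beta\log M}-U\le\sqrt{c\log M}\,\Big(1+\frac C{U\sqrt{I_\theta}}+o(1)\Big)+1 .$$
As $c<2\beta$, this is impossible for every sufficiently large $U$ once $M$ is large. Hence eventually $E_{t_j}F\le4e^{-U^2/2}$, uniformly in $j$ and $F$. ∎

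**Lemma 4.4.** *Both of the averages*
$$\bar L=\frac1{|G|}\sum_{j\in G}L_j(X_1,\dots,X_{k_j}),\qquad\tilde L=\frac1{|G|}\sum_{j\in G}L_j(X_{1-k_j},\dots,X_0)$$
*converge to $1$ in $L^2(P_\theta)$.*

*Proof.* In either case, for $i<j$ the window of $L_i$ lies inside that of $L_j$. By stationarity and (4),
$$E_\theta(L_iL_j)\le E_{t_j}L_i\le1+\rho^{-1}\Lambda\sqrt{k_i}\,\delta_j\le1+\Lambda MR^{-1/2}\log M=1+o(1).$$
Moreover, $E_\theta L_j^2\le1/\rho=o(|G|)$. Thus each average has second moment at most $1+o(1)$. Its mean tends to $1$ by Lemma 4.3. ∎

**Lemma 4.5.** *If the junction is local, then, uniformly over measurable $\varphi:\mathcal X^{\mathbb N}\to[0,1]$,*
$$\frac1{|G|}\sum_{j\in G}\int\varphi\,dQ_{t_j,k_j}\le E_\theta\varphi+o(1).$$

*Proof.* Fix $\varepsilon>0$ and take $m,H$ from (6). For $k\ge m$, put
$$\zeta_k=\big\|K_{\theta,k}((X_{1-k},\dots,X_0),\cdot)-H((X_{1-m},\dots,X_0),\cdot)\big\|.$$
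Under $P_\theta$, the first kernel is the conditional law of $(X_i)_{i\ge1}$ given $X_{1-k},\dots,X_0$. The distance can be computed on a countable algebra. So $\zeta_k$ is a countable supremum of absolute values of martingales, and hence a submartingale. By (6), $E_\theta\zeta_k\le\varepsilon$. Doob's inequality shows that $\zeta=\sup_k\zeta_k$ exceeds $\sqrt\varepsilon$ with probability at most $\sqrt\varepsilon$. Since $\zeta\le1$, we get $E_\theta\zeta\le2\sqrt\varepsilon$.

Because $L_jP_\theta^{k_j}\le P_{t_j}^{k_j}$,
$$\int\varphi\,dQ_{t_j,k_j}\le E_\theta(L_j\varphi)+(1-E_\theta L_j)+\int L_j\,\|K_{t_j,k_j}-K_{\theta,k_j}\|\,dP_\theta^{k_j}.$$
Insert $H$ in the last term. For large $M$, the same domination and (6) bound this term by
$$\varepsilon+E_\theta\big(L_j(X_{1-k_j},\dots,X_0)\,\zeta\big).$$
Averaging over $G$, we obtain the bound
$$E_\theta(\bar L\varphi)+o(1)+\varepsilon+E_\theta(\tilde L\zeta)\le E_\theta\varphi+\varepsilon+2\sqrt\varepsilon+o(1),$$
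by Lemmas 4.3 and 4.4. Let $\varepsilon\to0$. ∎

*Proof of Theorem 1.* Let $M$ run through the powers of $2$, and take $k_1=R^{2M}$. Condition (A) holds for almost every $\theta$, by Fubini's theorem and Lebesgue's differentiation theorem on lines parallel to $v$.

For (B), let $\mathcal B$ be a ball, and let $\mathcal B'$ be the concentric ball whose radius is larger by one. Translation invariance of Lebesgue measure gives
$$\int_{\mathcal B}\sum_j\Gamma_j(\theta)\,d\theta\le\log M\int_{\mathcal B'}\sum_jd_j(t)\,dt\le C|\mathcal B'|\log M .$$
The subset of $\mathcal B$ on which the bound in (B) fails therefore has measure $O((\log M)^{-3})$. This is summable over the powers of $2$, so (B) holds almost everywhere by the Borel–Cantelli lemma. Neither null set depends on $c$ or on the junction.

Given $n$, choose the largest power of two $M$ with $M^{80M}\le n$. Then $\log M\sim\log\log n$ and $k_M\le n^{3/4}$. Since $(2M)^{160M}>n$, we also have $k_1=M^{40M}\ge n^{1/5}$ for large $n$. The numbers $\delta_j=\delta_{n,k_j}$ satisfy (C), and Lemma 4.5 proves the theorem. ∎

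### 4.2. Proof of Theorem 2

Write $\gamma=\gamma_n$, and let $n$ be large. In the first two lemmas the process is stationary and satisfies (3), and all bounds are uniform in $\nu\le r$. Let $\sigma^2$ be the long-run variance of $g_\nu$. Put $\tau^2=\sigma^2+1/(2r)$ and $S_k=\sum_{i\le k}(Y_i-EY_i)$. By Lemma A.1(a), $\tau^2\le Cr$.

**Lemma 4.6.** *The variables $T_l=(A_{2l}-A_{2l-1})^2/(2w)$ satisfy $|ET_l-\sigma^2|\le Cr^2w^{1-a}$. For every set $\mathcal I\subset\{1,\dots,B\}$, the variance of $B^{-1}\sum_{l\in\mathcal I}T_l$ is at most $Cn^{-1/4}$.*

*Proof.* We have $ET_l=2\operatorname{Var}(S_w)/w-\operatorname{Var}(S_{2w})/(2w)$, so the first claim follows from Lemma A.1(b). Further, $0\le T_l\le w/2$. For $|l-l'|\ge2$, the variables $T_l$ and $T_{l'}$ depend on observations at distance at least $|l-l'|$. By (3), the variance is at most $Cw^2/B\le Cn^{-1/4}$. ∎

**Lemma 4.7.** *With probability $1-o(1/r)$,*
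$$|S_k|\le\sqrt k\,\big(\tau\sqrt{2\ell_N(k)}+\gamma/5\big)\quad\text{for all }k\le N/2.\tag{13}$$

*Proof.* For $k\le\gamma^2/25$, this follows from $|S_k|\le k$. Put $\eta=r^{-3}$ and $\kappa=(a-1)/10$. Cover the remaining values of $k$ by intervals $(t/(1+\eta),t]$, where $t$ runs through the powers of $1+\eta$ in $[\gamma^2/25,N]$. For these $t$, every fixed power of $r$ is negligible compared with every fixed positive power of $t$.

Fix $t$. Split the indices into alternating long and short blocks, of lengths $b=[t^{1/2-\kappa}]$ and $q=[t^{1/2-2\kappa}]$, and keep the complete pairs in $[1,t]$. For $k\le t$, the sum $S_k$ differs by at most $\sqrt t$ from a sum over complete pairs.

Apply Lemma A.2 separately to the long and to the short block sums. The total expected error is at most $Ctq^{-a}\le Ct^{1/2-\kappa}$. The independent short block sums have total variance at most $Crtq/b$. By the inequalities of Markov and Kolmogorov, outside an event of probability $Crt^{-\kappa}$,
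$$\max_{k\le t}|S_k|\le\max_l|S_l^*|+3\sqrt t .$$
Here the $S_l^*$ are the partial sums of the independent long block sums. Their summands are centered and bounded by $b$. By Lemma A.1(b), their total variance is at most $t(\sigma^2+1/(4r))$.

Put
$$z=r+\log\big(1+\log\min(t,N/t)\big),\qquad x=\tau\sqrt{2tz/(1+\eta)} .$$
For large $n$ we have $bx\le t/(8r)$. Since $\tau^2\le Cr$, we also have $\tau^2/(\tau^2-1/(8r))\ge(1+\eta)^2$. The maximal form of Bernstein's inequality gives
$$P\Big(\max_l|S_l^*|>x\Big)\le2\exp\Big(-\frac{x^2}{2t(\tau^2-1/(8r))}\Big)\le2e^{-(1+\eta)z}.$$
For $k\le N/2$ in $(t/(1+\eta),t]$, we have $z\le\ell_N(k)+r+1$. Hence
$$x+3\sqrt t\le\sqrt k\,\big(\tau\sqrt{2\ell_N(k)}+Cr\big),$$
which is below the bound in (13).

It remains to sum over $t$. The values $\log t$ have spacing at least $\eta/2$. So the sums of $(1+\log t)^{-1-\eta}$ and of $(1+\log(N/t))^{-1-\eta}$ are at most $C\eta^{-2}$. The total exceptional probability is at most
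$$Cr\eta^{-1}\gamma^{-2\kappa}+C\eta^{-2}e^{-r}=o(1/r).\qquad∎$$

The next lemma describes the power without reference to a model.

**Lemma 4.8.** *Let $P_n'$ and $P_n''$ be stationary laws satisfying (3) with common constants. Suppose that the laws of the segments before and after $k=k_n$ are within $o(1)$ of the corresponding marginals of $P_n'$ and $P_n''$. Fix $\nu$, and put*
$$\mathcal D_n=\sqrt{k(n-k)/n}\;|E_n'g_\nu-E_n''g_\nu| .$$
*Let $\bar\sigma^2$ be the upper limit of the larger of the two long-run variances of $g_\nu$. If $\mathcal D_n/\gamma_n\to\infty$, and eventually $\mathcal D_n^2\ge c'\ell_n(k)$ for some $c'>2\bar\sigma^2$, then $E\varphi_n^*\to1$.*

*Proof.* Since $\mathcal D_n\to\infty$, both segment lengths tend to infinity. The statistic $U_\nu(k)$ equals $\sqrt{k(N-k)/N}$ times the absolute difference between the averages of the $Y_i$ over $i\le k$ and over $i>k$. Fewer than $\nu$ windows meet both segments. Lemma A.1(a), applied to each segment, gives
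$$U_\nu(k)=(1+o(1))\mathcal D_n+O_P(1).$$
At most two of the $T_l$ involve both segments, and they contribute at most $w/B=o(1)$ to $\hat\sigma_\nu^2$. Lemma 4.6, applied to each segment, gives $\hat\sigma_\nu^2\le\bar\sigma^2+o_P(1)$. Finally, $\ell_N(k)=\ell_n(k)+o(1)$. So the threshold in (7) is at most $(\sqrt{2\bar\sigma^2/c'}+o_P(1))\mathcal D_n$, and the test rejects with probability tending to one. ∎

*Proof of Theorem 2.* (a) Fix $\nu\le r$. By Lemmas 4.6 and 4.7 and Chebyshev's inequality, with probability $1-o(1/r)$ we have (13), $\hat\sigma_\nu^2+1/r\ge\tau^2$ and $|S_N|\le\gamma\sqrt N/2$. On this event, for $k\le N/2$,
$$U_\nu(k)=\sqrt{\frac N{k(N-k)}}\,\Big|S_k-\frac kNS_N\Big|\le\Big(1+\frac kN\Big)\frac{|S_k|}{\sqrt k}+\frac{|S_N|}{\sqrt N}\le\tau\sqrt{2\ell_N(k)}+\gamma .$$
The last step uses that $(k/N)\sqrt{\ell_N(k)}$ is bounded and $\tau=o(\gamma)$. Reversing time handles $k>N/2$. A union bound over $\nu\le r$ proves (a).

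(b) It suffices to consider subsequences along which $\Delta_n/|\Delta_n|$ converges to some $v$. By Lemma A.3 and $c>2$, there is a $\nu$ with
$$c\,(v^\top\nabla E_\theta g_\nu)^2>2\sigma_\theta^2(g_\nu)\,v^\top I(\theta)v .$$
For this $\nu$ we have $\bar\sigma^2=\sigma_\theta^2(g_\nu)$ and
$$\mathcal D_n^2\sim\mathcal E_n(k,\Delta_n)\,\frac{(v^\top\nabla E_\theta g_\nu)^2}{v^\top I(\theta)v}.$$
Thus Lemma 4.8 applies. ∎

### 4.3. Proof of Theorem 3

Let $P_t$ be the law of $(\xi_i+t)_{i\in\mathbb Z}$, mapped into $[0,1]^{\mathbb Z}$. The class of functions in (8) is invariant under translations, so $I$ is the same for every shift of the noise.

For each shift, the supremum in (8) may be restricted to the $g_\nu$. Indeed, a smooth cutoff approximates any $f$ in (8), together with its gradient, boundedly and pointwise by compactly supported functions. In logistic coordinates these are $C^1$ functions on the cube, and so they are $C^1$ limits of rational polynomials. The numerator and denominator in (8) converge at both steps. Finally, the ratio is unchanged by nonconstant affine transformations of $f$.

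*Part (b).* Pass to a subsequence along which the two levels of the signal converge, to $\mu'$ and $\mu''$. If $\mu'=\mu''$, choose $\nu$ with
$$c'\Big(\frac d{dt}E_tg_\nu\Big|_{t=\mu'}\Big)^2>2\sigma_{\mu'}^2(g_\nu).$$
The derivative and the long-run variance are continuous in $t$, so Lemma 4.8 applies. If $\mu'\ne\mu''$, take for $g_\nu$ the first coordinate. Then $\mathcal D_n^2$ and $e_n$ are both of order $k'=\min(k,n-k)\to\infty$, whereas $\ell_n(k)=o(k')$. Again Lemma 4.8 applies.

*Part (a).* We check the assumptions of Lemma 4.5 at $\theta=0$, with $v=1$. For a function $F$ as in (8), of length $m$ and with values in $[0,1]$, Lemma A.1(a) gives
$$\Big|\frac d{dt}E_tF\Big|\le\sqrt{I(2m+C)} .$$
Such functions determine the total variation distance, so (4) holds. Expectations of polynomials are differentiable everywhere. By Lemma A.3 and the preceding paragraphs, $\Theta'=\mathbb R$ and $I_t=I$ for all $t$. This gives (A).

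Translations extend to homeomorphisms of $[0,1]$, and so they preserve the classes $\mathcal C_j$. Hence the functions $d_j$ are constant, and $\sum_j\Gamma_j(0)\le I\log M$. This gives (B) for every choice of the $k_j$ in (9).

Next we show that the junction is local. Let $P^+$ be the law of $(\xi_i)_{i\ge1}$. By assumption, the conditional law of this sequence given $(\xi_i)_{i\le0}$ has a density with respect to $P^+$. This density is an integrable random element of the separable space $L^1(P^+)$. Let $\pi_k(x)$ be the conditional density given $(\xi_{1-k},\dots,\xi_0)=x$, chosen to be a probability density for every $x$. In the original coordinates, $K_{t,k}(x,\cdot)$ has density $\pi_k(x-t)$. If $H$ has density $\pi_m$, the left side of (6) is at most
$$E\|\pi_k(\xi)-\pi_m(\xi)\|_1+E\|\pi_m(\xi)-\pi_m(\xi+t)\|_1 .$$
By martingale convergence in $L^1(P^+)$, the first term is small uniformly in $k\ge m$ when $m$ is large. For fixed $m$, the second term tends to zero as $t\to0$. To see this, approximate $\pi_m$ in mean under $P_0^m$ by a bounded uniformly continuous function with values in $L^1(P^+)$. By (4), the approximation remains valid under $P_t^m$ for small $t$. This proves locality.

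Finally, put $\varrho=k_n^+/k_n^-$. Let $M$ be the largest integer with $M^{80M}\le\varrho$, and let $k_1=[k_n^+/R^M]$. Then $\log M\sim\log\log\varrho$. For large $n$,
$$k_1\ge\tfrac12k_n^-\varrho^{3/4}\ge\max(k_n^-,R^{2M}),\qquad k_M\le k_n^+/R=o(n).$$
So (9) holds, all $k_j$ lie in $[k_n^-,k_n^+]$, and the corresponding jump sizes satisfy (C). Lemma 4.5 completes the proof. ∎

## Appendix A. Auxiliary results

We use the classical inequality $|\operatorname{Cov}(V,V')|\le4\|V\|_\infty\|V'\|_\infty\alpha(q)$, where $V$ depends on the observations up to some time $i$ and $V'$ on those from time $i+q$ onwards; see [16, Chapter 1].

**Lemma A.1.** *Assume (3). Let $F:\mathcal X^m\to[0,1]$ be measurable, and let $S_N=\sum_{i=1}^N(F_i-EF)$.*

*(a) Both $\sigma^2(F)$ and $\operatorname{Var}(S_N)/N$ are at most $2m\,EF+C$.*

*(b) We have $|\operatorname{Var}(S_N)/N-\sigma^2(F)|\le Cm^2N^{1-a}$.*

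*(c) If $N\le m^{3/2}$, then $\|S_N\|_4\le C\sqrt{Nm}$.*

*Proof.* The covariance of $F_0$ and $F_i$ is bounded in absolute value by $EF$ for $|i|<m$, and by $4\alpha(|i|-m+1)$ otherwise. This gives (a).

The difference in (b) is at most $\sum_i\min(|i|/N,1)\,|\operatorname{Cov}(F_0,F_i)|$. The terms with $|i|<2m$ contribute at most $Cm^2/N$. For the other terms the covariance is at most $C|i|^{-a}$, and they contribute at most $CN^{1-a}$.

Part (c) is trivial for $N\le2m$. Otherwise, split the sum into residue classes modulo $2m$. Each class has $l\le N/m\le\sqrt m$ terms, whose windows are at distance more than $m$. Expand the fourth moment of the sum over one class. If the smallest or the largest index in a product occurs only once, its expectation is at most $4\alpha(m)$ in absolute value. There are at most $3l^2$ other products. The fourth moment is therefore at most $3l^2+4l^4\alpha(m)\le Cl^2$. Minkowski's inequality gives (c). ∎

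**Lemma A.2.** *Let $V_1,V_2,\dots$ be real random variables with $|V_l|\le b$. Suppose that they depend on the observations in successive intervals, at distance at least $q$ from each other. On an extended probability space, there are independent $V_l^*$ with the laws of the $V_l$ and $E|V_l-V_l^*|\le4b\,\alpha(q)$.*

*Proof.* We use Rio's coupling lemma [16, Lemma 5.2]. Given a $\sigma$-field $\mathcal G$, a variable $V$ with $|V|\le b$, and a uniform variable $\upsilon$ independent of both, it provides a variable $V^*$ measurable with respect to $\mathcal G\vee\sigma(V,\upsilon)$. This variable has the law of $V$, is independent of $\mathcal G$, and satisfies $E|V-V^*|\le4b\,\alpha(\mathcal G,\sigma(V))$. Apply it successively, with $\mathcal G$ generated by the earlier $V_l$ and the earlier uniform variables. Adjoining independent variables does not change the mixing coefficient. ∎

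**Lemma A.3.** *In a regular model, $t\mapsto\sigma_t^2(f)$ is continuous for every window function $f$. The set $\Theta'$ consists of the points at which all $E_tg_\nu$ are differentiable, and it is a Borel set of full measure. Formula (5) defines a Borel matrix function with $v^\top I(t)v\le(16\Lambda)^2|v|^2$. The last supremum in (5) may be restricted to the $g_\nu$.*

*Proof.* Continuity follows from (3), (4) and dominated convergence. For $f$ of length $m$, the function $t\mapsto E_tf$ is Lipschitz with constant $2\Lambda\sqrt m\|f\|_\infty$. Differentiability at a point therefore passes from rational polynomials to their uniform limits. With Rademacher's theorem, this proves the claims about $\Theta'$.

Let $t\in\Theta'$ and $|v|=1$. Put $h=v/(4\Lambda)$ and $x=h^\top\nabla E_tf$, and suppose $x>0$. The statistic
$$n^{-1/2}\sum_{i\le n-m+1}(f_i-E_tf)$$
has mean $0$ under $P_t$ and mean $x+o(1)$ under $P_{t+h/\sqrt n}$. Its variance tends to $\sigma_t^2(f)$ under both laws. By (4), the two probabilities that it exceeds $x/2$ differ by at most $1/4$. Chebyshev's inequality gives $1-8\sigma_t^2(f)/x^2\le1/4$, so $x\le4\sigma_t(f)$. Hence
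$$|v^\top\nabla E_tf|\le16\Lambda\,\sigma_t(f).$$
Both suprema in (5) equal the squared norm of the linear functional $f\mapsto v^\top\nabla E_tf$ with respect to $\langle\cdot,\cdot\rangle_t$. By the Riesz representation theorem, this is a quadratic form in $v$. On functions of a fixed length, the gradient and the long-run variance are continuous in the supremum norm. So it is enough to use the countable family $(g_\nu)$, which also gives measurability. ∎

## References

[1] Cappé, O., Moulines, E. and Rydén, T. (2005). *Inference in Hidden Markov Models.* Springer.

[2] Catana, C., Bouten, L. and Guţă, M. (2014). Fisher informations and local asymptotic normality for continuous-time quantum Markov processes. arXiv:1407.5131.

[3] Csörgő, M. and Horváth, L. (1988). Invariance principles for changepoint problems. *J. Multivariate Anal.* 27, 151–168.

[4] Darling, D. A. and Erdős, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. *Duke Math. J.* 23, 143–155.

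[5] Davis, R. A., Huang, D. and Yao, Y.-C. (1995). Testing for a change in the parameter values and order of an autoregressive model. *Ann. Statist.* 23, 282–304.

[6] Dehling, H., Vuk, K. and Wendler, M. (2022). Change-point detection based on weighted two-sample U-statistics. *Electron. J. Stat.* 16, 862–891.

[7] Enikeeva, F., Munk, A., Pohlmann, M. and Werner, F. (2020). Bump detection in the presence of dependency: does it ease or does it load? *Bernoulli* 26. arXiv:1906.08017.

[8] Fromont, M., Grela, F. and Le Guével, R. (2021). Minimax and adaptive tests for detecting abrupt and possibly transitory changes in a Poisson process. arXiv:2106.04333.

[9] Gao, C., Han, F. and Zhang, C.-H. (2020). On estimation of isotonic piecewise constant signals. *Ann. Statist.* 48, 629–654.

[10] Hájek, J. (1962). Asymptotically most powerful rank-order tests. *Ann. Math. Statist.* 33, 1124–1147. (Adaptation to an unknown density for independent data, a forerunner of Theorem 3(b).)

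[11] Huber, P. J. (1964). Robust estimation of a location parameter. *Ann. Math. Statist.* 35, 73–101.

[12] Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

[13] Le Cam, L. (1970). On the assumptions used to prove asymptotic normality of maximum likelihood estimates. *Ann. Math. Statist.* 41, 802–828.

[14] Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. *Ann. Statist.* 49. arXiv:1907.10012.

[15] Mokkadem, A. (1988). Mixing properties of ARMA processes. *Stochastic Process. Appl.* 29, 309–315.

[16] Rio, E. (2017). *Asymptotic Theory of Weakly Dependent Random Processes.* Springer.

[17] Szemerédi, E. (1978). Regular partitions of graphs. In *Problèmes combinatoires et théorie des graphes*, 399–401. CNRS, Paris.

[18] Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. *Ann. Statist.* 51. arXiv:2010.11470.

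[19] Wu, W. B. and Zhao, Z. (2007). Inference of trends in time series. *J. R. Stat. Soc. Ser. B* 69, 391–410.

[20] Yao, Y.-C. and Davis, R. A. (1986). The asymptotic behavior of the likelihood ratio statistic for testing a shift in mean in a sequence of independent normal variates. *Sankhyā Ser. A* 48, 339–353.
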